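\documentclass[aps,a4paper,prd,onecolumn,10pt,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{slashed}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\dual}{\widetilde{\psi}}

\begin{document}

\title{Spinor Fields with Vanishing Current:\\ the Complete List of Classes and an Obstruction to Dirac Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spinors with vanishing current $\bJ$ have been proposed as candidates for fields of mass dimension one. We determine which of them exist and when they can obey the Dirac equation. With an arbitrary dual there are exactly nine spinor classes, three of them with $\bJ=0$. The other ten classes in the literature are empty. We then prove that if a spinor field and its dual are wave packets of the massive Dirac Lagrangian, and $\bJ$ vanishes inside some forward light cone, then one of the two fields is identically zero. The Klein-Gordon Lagrangian, by contrast, has wave packets in every class. Explicit Dirac solutions show that the obstruction disappears if the mass is zero, if the cone is replaced by a bounded region, or if only one of the fields is required to decay.
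\end{abstract}

\maketitle

\section{Introduction}

Lounesto's classification sorts the spinors of Minkowski spacetime into six classes, according to which of the bilinear covariants $\sigma,\omega,\bJ,\bK,\bS$ vanish \cite{lou}. The current $\bJ$ is non-zero in all six. Coronado Villalobos, Hoff da Silva and da Rocha \cite{quest} proposed three further classes with $\bJ=0$. They argued that such spinors cannot follow the Dirac dynamics, in which $\bJ$ is the conserved current. Only the Klein-Gordon equation would remain, and the spinors would have mass dimension one, like Elko \cite{elko}. The proposal thus has an algebraic part and a dynamical part.

The algebraic part requires a dual other than Dirac's, since for the Dirac dual $J^0=\psi^\dagger\psi$ vanishes only at $\psi=0$. The three classes were reformulated with a general dual in Ref.~\cite{beyond}. In Ref.~\cite{hidden} the list was enlarged to nineteen classes compatible with the Fierz-Pauli-Kofink (FPK) identities, and Ref.~\cite{cov} proposed a representative for each. We show that exactly nine of the nineteen contain a spinor, however the dual is chosen. Two of the three classes of Ref.~\cite{quest} survive and the third is empty.

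The dynamical part has been repeated in later work \cite{pandora,beyond}, but to our knowledge it has not been proved. Once the dual is free, the original argument no longer applies, because $J^0$ is not a positive density. In fact the unrestricted statement is false. We exhibit an exponentially localized solution of the massive Dirac equation, and a nowhere vanishing solution of the adjoint equation, for which $\bJ=0$ everywhere. Our main result is that the statement becomes true when both fields are localized. If both have Schwartz initial data and neither is zero, then $\bJ$ cannot vanish throughout any forward light cone. No relation between the spinor and its dual is assumed.

Section II fixes the framework and recalls the inversion theorem in the form that we need. Section III derives the classes, and Section IV treats their dynamics. Section V discusses the scope of the results.

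\section{The Framework}

We use the metric ${\rm diag}(1,-1,-1,-1)$ and the chiral representation
\begin{equation}
\gamma^\mu=\begin{pmatrix}0&s^\mu\\ \bar s^\mu&0\end{pmatrix},\qquad
\gamma_5=\begin{pmatrix}-1&0\\0&1\end{pmatrix},
\end{equation}
where $s^\mu=(1,s_i)$, $\bar s^\mu=(1,-s_i)$, and $s_i$ are the Pauli matrices. Spinor components are commuting complex numbers, and $|\psi|^2=\psi^\dagger\psi$.

\subsection{Lounesto's Classes and Their Extensions}

Let $\psi\in\CC^4$ be a non-zero column and $\dual$ a non-zero row, called its dual. Every prescription for a dual produces such a row, whether it is linear, antilinear, nonlinear or momentum dependent. We cover all prescriptions at once by leaving $\dual$ arbitrary. The bilinear covariants are
\begin{equation}\label{bil}
\sigma=\dual\psi,\quad \omega=i\dual\gamma_5\psi,\quad J^\mu=\dual\gamma^\mu\psi,\quad
K^\mu=\dual\gamma^\mu\gamma_5\psi,\quad S^{\mu\nu}=\tfrac i2\dual[\gamma^\mu,\gamma^\nu]\psi .
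\end{equation}
Other conventions differ by non-zero constant factors, which do not affect the classes.

A class is specified by listing the covariants that are \emph{non-zero}. Lounesto's classes are
\begin{equation}
\begin{array}{lll}
1:\ \sigma,\omega,\bJ,\bK,\bS\qquad & 2:\ \sigma,\bJ,\bK,\bS\qquad & 3:\ \omega,\bJ,\bK,\bS\\
4:\ \bJ,\bK,\bS & 5:\ \bJ,\bS & 6:\ \bJ,\bK .
\end{array}
\end{equation}
The thirteen additional classes of Refs.~\cite{hidden,cov}, whose labels we keep, are
\begin{equation}\label{list}
\begin{array}{llll}
1.1:\ \sigma,\omega,\bJ,\bK\qquad & 1.2:\ \sigma,\omega,\bJ,\bS\qquad & 1.3:\ \sigma,\omega,\bJ\qquad & 1.4:\ \sigma,\omega,\bK,\bS\\
1.5:\ \sigma,\omega & 1.6:\ \sigma,\omega,\bS & 1.7:\ \sigma,\omega,\bK & 2.1:\ \sigma,\bJ,\bK\\
3.1:\ \omega,\bJ,\bK & 4.1:\ \bK,\bS & 5.1:\ \bS & 6.1:\ \bK\\
7:\ \bJ . &&&
\end{array}
\end{equation}
The three cases of Ref.~\cite{quest} are, in order, 4.1, 5.1 and 6.1. The list (\ref{list}) was obtained from the four FPK identities, namely $\bJ^2=\sigma^2+\omega^2$, $\bK^2=-\bJ^2$, $\bJ\cdot\bK=0$, and the expression for $\bJ\wedge\bK$ in terms of $\sigma$, $\omega$ and $\bS$. These identities are necessary for a set of covariants to come from a spinor, but they are not sufficient.

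\subsection{Inversion with an Arbitrary Dual}

The sixteen matrices $\Gamma$ in Eq.~(\ref{bil}) form a basis of the $4\times4$ matrices. Any proposed values of the covariants can therefore be written as $\frac14{\rm tr}(\Gamma\bZ)$ for a unique matrix $\bZ$, the aggregate. They come from a pair $(\psi,\dual)$ precisely when $\bZ=4\psi\dual$, that is, when $\bZ$ has rank one. In that case $\bZ\zeta$ is proportional to $\psi$ for every column $\zeta$, which is the inversion theorem of Takahashi and Crawford \cite{taka,cra}.

For $\bZ\neq0$, the rank condition is equivalent to Crawford's identities
\begin{equation}\label{craw}
\bZ\Gamma\bZ={\rm tr}(\Gamma\bZ)\,\bZ .
\end{equation}
Indeed, they clearly hold for $\bZ=4\psi\dual$. Conversely, they extend by linearity to every matrix $\Gamma$. Taking $\Gamma=\zeta\theta^T$ with $\theta^T\bZ\zeta=1$ gives $\bZ=(\bZ\zeta)(\theta^T\bZ)$. Thus the classification of pairs is also the classification of the non-zero solutions of Eq.~(\ref{craw}). If $\bZ$ has higher rank, the column $\bZ\zeta$ can still be written down, but no dual gives it the proposed covariants.

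\section{Algebraic Construction of All the Classes}

We use the two-component calculus \cite{pen}. Put
\begin{equation}
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad B=\begin{pmatrix}\epsilon&0\\0&\epsilon\end{pmatrix}.
\end{equation}
From $\epsilon s^\mu=(\bar s^\mu)^T\epsilon$ and $\epsilon\bar s^\mu=(s^\mu)^T\epsilon$ we obtain
\begin{equation}\label{B}
B^T=-B,\qquad (\gamma^\mu)^TB=B\gamma^\mu .
\end{equation}
Hence the matrices $B[\gamma^\mu,\gamma^\nu]$ are symmetric, and the bilinear form $B$ is Lorentz invariant. Every dual is described by a unique second spinor $\chi\ne0$:
\begin{equation}\label{chi}
\dual=\chi^TB,\qquad \psi=\begin{pmatrix}a\\b\end{pmatrix},\qquad \chi=\begin{pmatrix}c\\d\end{pmatrix},\qquad a,b,c,d\in\CC^2 .
\end{equation}
Substitution in Eq.~(\ref{bil}) yields
\begin{equation}\label{comp}
\begin{aligned}
\sigma&=c^T\epsilon a+d^T\epsilon b, &\qquad J^\mu&=c^T\epsilon s^\mu b-a^T\epsilon s^\mu d,\\
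\omega&=i(d^T\epsilon b-c^T\epsilon a), & K^\mu&=c^T\epsilon s^\mu b+a^T\epsilon s^\mu d .
\end{aligned}
\end{equation}
The four matrices $\epsilon s^\mu$ span the $2\times2$ matrices, so
\begin{equation}\label{JK}
\bJ=0\iff cb^T=ad^T,\qquad\qquad \bK=0\iff cb^T=-ad^T .
\end{equation}
The six matrices $B[\gamma^\mu,\gamma^\nu]$, $\mu<\nu$, are independent, symmetric and block diagonal, so they span all such matrices. Therefore $\bS=0$ means that $c^TMa=d^TMb=0$ for every symmetric $2\times2$ matrix $M$. Take $M=yy^T$, and recall that a product of two non-zero linear forms in $y$ is non-zero. This gives
\begin{equation}\label{S}
\bS=0\iff (a=0\ \text{or}\ c=0)\ \text{and}\ (b=0\ \text{or}\ d=0).
\end{equation}

Suppose first that $\bS=0$. Since $\psi,\chi\neq0$, either $a=d=0$ or $b=c=0$. Then $\sigma=\omega=0$, and exactly one of $cb^T$ and $ad^T$ is non-zero, so that $\bJ=\pm\bK\ne0$. This is class 6.

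Suppose next that $\bS\neq0$ and $\bJ\neq0$. If $\bK\ne0$, the pair lies in one of the classes 1 to 4. If $\bK=0$, then $cb^T=-ad^T\neq0$. This forces $c=-\lambda a$ and $d=\lambda b$ for some $\lambda\neq0$, hence $\sigma=\omega=0$. This is class 5.

There remain the pairs with $\bJ=0$, all of which have $\bS\neq0$ by the above. By Eq.~(\ref{JK}), either $cb^T=ad^T\neq0$ or $cb^T=ad^T=0$. The first alternative means that $a,b\neq0$, $c=\lambda a$ and $d=\lambda b$. The second means that $a=c=0$ or $b=d=0$, so that $\psi$ and $\chi$ are Weyl spinors of the same chirality. Using Eq.~(\ref{comp}), we obtain three cases.

{\bf Case 1:} $\chi=\lambda\psi$, and $\psi$ is not a Weyl spinor. Then $\sigma=\omega=0$, $\bK\neq0$ and $\bS\neq0$. This is class 4.1.

{\bf Case 2:} $\chi=\lambda\psi$, and $\psi$ is a Weyl spinor. Only $\bS$ is non-zero. This is class 5.1.

{\bf Case 3:} $\psi$ and $\chi$ are linearly independent Weyl spinors of the same chirality. Then $\omega=\pm i\sigma\neq0$, $\bK=0$ and $\bS\neq0$. This is class 1.6.

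All the classes just met do occur. With $e_1,e_2$ the standard basis of $\CC^2$, Eqs.~(\ref{comp})--(\ref{S}) give the representatives
\begin{equation}\label{reps}
\begin{array}{c|cccccc|ccc}
(a,b)&\multicolumn{6}{c|}{(e_1,e_1)}&\multicolumn{3}{c}{(e_1,0)}\\ \hline
(c,d)&(e_2,0)&(e_2,e_2)&(e_2,-e_2)&(e_1,0)&(-e_1,e_1)&(e_1,e_1)&(0,e_1)&(e_1,0)&(e_2,0)\\ \hline
\text{class}&1&2&3&4&5&4.1&6&5.1&1.6
\end{array}
\end{equation}
We have proved the following.

\medskip
\noindent{\bf Theorem 1.} \emph{With an arbitrary dual there are exactly nine non-empty classes: Lounesto's six, and the classes 4.1, 5.1 and 1.6. The pairs with $\bJ=0$ are exactly those of Cases 1--3. The classes 1.1--1.5, 1.7, 2.1, 3.1, 6.1 and 7 are empty.}
\medskip

Representatives of 4.1, 5.1 and 1.6 were proposed earlier in Ref.~\cite{cov}. For the ten empty classes, that work imposes relations on the Dirac bilinears of a seed spinor, such as proportionality between $\bK$ and $\bJ$, or between $\bS$ and its Hodge dual. By Theorem 1, no seed satisfies these relations while producing the intended class. For 6.1, the third case of Ref.~\cite{quest}, the failure can be seen directly. Its aggregate is a multiple of $\slashed{K}\gamma_5$, which has two non-zero off-diagonal blocks and hence rank at least two.

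The new classes necessarily have some non-real covariants (compare Ref.~\cite{cov}). The matrices $\gamma^0\Gamma$ form a basis of the Hermitian matrices. If all covariants are real, the rank one matrix $\psi\dual\gamma^0$ is therefore Hermitian. Then $\dual$ is a non-zero multiple of $\psi^\dagger\gamma^0$, and $J^0\neq0$. Lorentz covariance, on the other hand, need not be given up. The covariant dual $\dual=\psi^TB$ places every non-zero spinor in class 4.1 or 5.1.

\section{Dynamics of the Classes with Vanishing Current}

Fix $m>0$. The Lagrangians
\begin{equation}
\mathcal{L}_{3/2}=\dual(i\slashed\partial-m)\psi,\qquad
\mathcal{L}_{1}=\partial_\mu\dual\,\partial^\mu\psi-m^2\dual\psi
\end{equation}
assign to the field the mass dimensions $3/2$ and $1$, respectively. The equations of motion of $\mathcal{L}_{3/2}$ are the Dirac equation and its adjoint, $i\partial_\mu\dual\gamma^\mu+m\dual=0$. By Eqs.~(\ref{B}) and (\ref{chi}) they read
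\begin{equation}\label{dirac}
(i\slashed\partial-m)\psi=0,\qquad (i\slashed\partial+m)\chi=0 .
\end{equation}
By a \emph{wave packet} we mean a solution on $\RR^4$ whose Cauchy data at $t=0$ are Schwartz functions. Both signs of the frequency are allowed.

In the next four subsections, $\psi$ and $\chi$ are wave packets solving Eq.~(\ref{dirac}), and $\bJ=0$ inside a forward light cone. After a translation, this cone is $V=\{t>|\mathbf{x}|\}$. We shall prove that $\psi\equiv0$ or $\chi\equiv0$. The idea is that the geometric mean of $\psi$ and $\chi$ is a massless field, which cannot remain with the massive packets as they spread inside the cone.

\subsection{A Massless Geometric Mean}

Let $\Omega\subset V$ be the open set where $\psi$ and $\chi$ are both non-zero. A nowhere vanishing solution of the massive Dirac equation cannot be a Weyl spinor throughout an open set. Its chirality would be locally constant, and the equations $is^\mu\partial_\mu b=ma$ and $i\bar s^\mu\partial_\mu a=mb$ would make it zero. Since linear independence is an open condition, Case 3 occurs nowhere in $\Omega$. Theorem 1 then gives
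\begin{equation}\label{par}
\chi=\lambda\psi\quad\text{in }\Omega,\qquad\qquad \psi\wedge\chi=0\quad\text{in }V,
\end{equation}
where $\lambda=\psi^\dagger\chi/|\psi|^2$ is smooth and non-zero, and $\wedge$ is the exterior product on $\CC^4$.

Inserting $\chi=\lambda\psi$ in Eq.~(\ref{dirac}), we find $i(\slashed\partial\lambda)\psi=-2m\lambda\psi$. For any local branch of the square root, put $\xi=\lambda^{1/2}\psi$. Then
\begin{equation}\label{xi}
i\slashed\partial\xi=\lambda^{1/2}\Big(\frac{i}{2\lambda}(\slashed\partial\lambda)\psi+m\psi\Big)=0,\qquad |\xi|^2=|\psi||\chi| .
\end{equation}
In particular $\Box\xi=0$. The field $\xi$ is defined only in $\Omega$ and only up to sign, so global results on the massless equation cannot be applied to it. We shall use it only locally.

\subsection{The Asymptotic Profiles Do Not Overlap}

A Dirac wave packet has the form
\begin{equation}\label{four}
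\psi(x)=\sum_\pm\int\frac{d^3p}{p^0}\,A_\pm(p)\,e^{\mp ip\cdot x},\qquad p^0=\sqrt{m^2+\mathbf{p}^2},\qquad \slashed pA_\pm=\pm mA_\pm ,
\end{equation}
where $A_\pm$ are Schwartz functions of $\mathbf p$. This form is preserved by translations and by proper orthochronous Lorentz transformations.

We recall its stationary phase asymptotics. Write $x\in V$ as $x=\tau u$, where $\tau=\sqrt{x^2}$ and $u$ lies on the hyperboloid $H=\{u^2=1,\ u^0>0\}$. Let $L(u)$ be the pure boost taking $(1,\mathbf 0)$ to $u$. In Eq.~(\ref{four}) substitute
\[
p=L(u)k,\qquad k=\Big(m+\frac{\mathbf q^2}{2m},\ \mathbf q\sqrt{1+\frac{\mathbf q^2}{4m^2}}\Big),
\]
so that $p\cdot x=\tau(m+\mathbf q^2/2m)$. The measure $A_\pm d^3p/p^0$ becomes $\mathcal A_\pm(u,\mathbf q)\,d^3q$. Here $\mathcal A_\pm$ depends smoothly on $u$ as a Schwartz function of $\mathbf q$, and $\mathcal A_\pm(u,0)=A_\pm(mu)/m$. Write $\mathcal A_\pm=\int d^3y\,\widehat{\mathcal A}_\pm(u,\mathbf y)e^{i\mathbf q\cdot\mathbf y}$. The Gaussian integral over $\mathbf q$ gives, for $R>0$,
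\begin{equation}\label{asym}
R^{3/2}\psi(Rx)=\sum_\pm e^{\mp imR\tau}F^R_\pm(x),\qquad
F^R_\pm=\Big(\frac{2\pi m}{\tau}\Big)^{3/2}e^{\mp3\pi i/4}\int d^3y\,\widehat{\mathcal A}_\pm(u,\mathbf y)\,e^{\pm im\mathbf y^2/2R\tau}.
\end{equation}
Two facts follow as $R\to\infty$. Both hold locally uniformly in $x$, together with all derivatives.
\begin{enumerate}
\item[(i)] By dominated convergence, $F^R_\pm\to\tau^{-3/2}f_\pm(u)$, where the profile $f_\pm(u)$ is a non-zero constant times $A_\pm(mu)$.
\item[(ii)] If $f_\pm$ vanishes on an open set $U\subset H$, then $F^R_\pm=O(R^{-N})$ for $u\in U$ and every $N$. Indeed, $\mathcal A_\pm$ then vanishes near $\mathbf q=0$, so all moments of $\widehat{\mathcal A}_\pm$ vanish, and Taylor's formula applies to the last exponential.
\end{enumerate}
The same statements hold for $\chi$, whose profiles we call $g_\pm$. All four profiles are smooth and rapidly decreasing in $u^0$. Because of the opposite signs in Eq.~(\ref{dirac}),
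\begin{equation}\label{eig}
\slashed uf_\pm=\pm f_\pm,\qquad \slashed ug_\pm=\mp g_\pm .
\end{equation}

Fix $x\in V$ and a complex number $\nu$ of modulus one. Let $R\to\infty$ in $R^3\psi(Rx)\wedge\chi(Rx)=0$, along a sequence on which $e^{2imR\tau}=\nu$. This gives
\[
\nu^{-1}f_+\wedge g_++(f_+\wedge g_-+f_-\wedge g_+)+\nu\, f_-\wedge g_-=0 .
\]
Since $\nu$ is arbitrary, $f_+\wedge g_+=f_-\wedge g_-=0$. The two factors in each product lie in different eigenspaces of $\slashed u$. Hence
\begin{equation}\label{same}
|f_+||g_+|=|f_-||g_-|=0\quad\text{on }H .
\end{equation}

We now show that $r=(|f_+||g_-|)^{1/2}$ also vanishes. Suppose that the open set $U=\{r>0\}$ is not empty. On $U$ we have $f_-=g_+=0$, by Eq.~(\ref{same}). Let $D$ be a small closed ball in the cone over $U$. By (i) and (ii),
\[
\psi_R:=e^{imR\tau}R^{3/2}\psi(Rx)\to\tau^{-3/2}f_+,\qquad
\chi_R:=e^{-imR\tau}R^{3/2}\chi(Rx)\to\tau^{-3/2}g_-
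\]
in $C^\infty(D)$. For large $R$ it follows that $RD\subset\Omega$, and that $\chi_R=\kappa_R\psi_R$ with $\kappa_R=e^{-2imR\tau}\lambda(Rx)$. Since $\kappa_R=\psi_R^\dagger\chi_R/|\psi_R|^2$, it converges in $C^\infty(D)$ to a function $\kappa(u)$. This function satisfies $g_-=\kappa f_+$, so it has no zeros. Choose square roots on $D$ with $\kappa_R^{1/2}\to\kappa^{1/2}$. For the corresponding branches of $\xi$,
\[
R^{3/2}\xi(Rx)=\kappa_R^{1/2}\psi_R\to\tau^{-3/2}h(u),\qquad h=\kappa^{1/2}f_+,\qquad |h|=r .
\]
The left-hand side solves the wave equation, and therefore so does the limit. In $V$ one has $\Box=\partial_\tau^2+3\tau^{-1}\partial_\tau-\tau^{-2}\Delta$, where $\Delta$ is the Laplacian of the hyperbolic space $H$. Thus each of the four components of $h$ satisfies
\begin{equation}
\Delta h=-\tfrac34h .
\end{equation}
Now $r\Delta r={\rm Re}(h^\dagger\Delta h)+|\nabla h|^2-|\nabla r|^2$, and $|\nabla r|\le|\nabla h|$. We obtain Kato's inequality \cite{kato}
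\begin{equation}\label{kato}
\Delta r\geq-\tfrac34r\quad\text{on }U,
\end{equation}
which no longer involves a choice of branch.

We compare $r$ with $w=1/u^0$. Writing $u^0=\cosh\alpha$, we have
\[
\Delta w=\partial_\alpha^2w+2\coth\alpha\;\partial_\alpha w=-w-2w^3\le-w .
\]
The function $r/w$ is continuous on $H$ and tends to zero at infinity. It therefore attains a maximum $C>0$ at a point of $U$. At that point $r-Cw$ has a maximum equal to zero, and so
\[
0\geq\Delta(r-Cw)\geq-\tfrac34r+Cw=\tfrac14r>0 .
\]
This contradiction proves that $|f_+||g_-|=0$. The same argument, with the labels $\pm$ and the phases $e^{\pm imR\tau}$ interchanged, proves that $|f_-||g_+|=0$. Together with Eqs.~(\ref{asym}) and (\ref{same}), this yields
\begin{equation}\label{lim}
\lim_{R\to\infty}R^3|\psi(Rx)||\chi(Rx)|=0\qquad\text{for every }x\in V .
\end{equation}

\subsection{The Fields Do Not Overlap}

To pass from late times to finite times, define
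\begin{equation}
I^\mu=|\chi|\,\frac{\psi^\dagger\gamma^0\gamma^\mu\psi}{|\psi|},
\end{equation}
with $I^\mu=0$ where $\psi=0$. The fraction is homogeneous of degree one in $\psi$ and smooth away from zero, so it is a Lipschitz function of $\psi$. Hence $I^\mu$ is locally Lipschitz on $\RR^4$. Like the usual Dirac current it is causal: $I^0=|\psi||\chi|\geq|\mathbf I|$.

In $\Omega$ we have $I^\mu=\xi^\dagger\gamma^0\gamma^\mu\xi$, which is conserved by Eq.~(\ref{xi}). On $V\setminus\Omega$ we have $I^\mu=0$, and the gradient of a locally Lipschitz function vanishes almost everywhere on its zero set \cite{eg}. Therefore $\partial_\mu I^\mu=0$ almost everywhere in $V$. Put
\[
Q(t)=\int_{|\mathbf x|<t}|\psi||\chi|\,d^3x .
\]
Gauss's theorem for Lipschitz fields gives, for $0<t_1<t_2$,
\begin{equation}
Q(t_2)-Q(t_1)=\int_{t_1}^{t_2}dt\oint_{|\mathbf x|=t}\Big(I^0-\frac{\mathbf x}{|\mathbf x|}\cdot\mathbf I\Big)\,dA\ \geq\ 0 .
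\end{equation}

Solutions of the massive Klein-Gordon equation with Schwartz data are $O(t^{-3/2})$, uniformly in $\mathbf x$ (Ref.~\cite{hor}, Sec.~7.2). This applies to the components of $\psi$ and $\chi$. By Eq.~(\ref{lim}) and dominated convergence,
\[
Q(t)=\int_{|\mathbf v|<1}t^3\,|\psi(t,t\mathbf v)|\,|\chi(t,t\mathbf v)|\,d^3v\ \longrightarrow\ 0\qquad(t\to\infty).
\]
A non-negative, non-decreasing function with limit zero vanishes identically. Hence
\begin{equation}\label{disj}
|\psi||\chi|=0\quad\text{throughout }V .
\end{equation}

\subsection{One of the Fields Vanishes}

The last step is an analyticity argument of Reeh-Schlieder type \cite{sw}. Suppose that $\chi\not\equiv0$, and choose $u_*\in H$ at which $g_+$ and $g_-$ are not both zero. By Eq.~(\ref{eig}), the norm of $e^{-i\theta}g_++e^{i\theta}g_-$ has a positive lower bound for real $\theta$ and for $u$ near $u_*$. By (i), $\chi(\tau u)\neq0$ for all such $u$ and all sufficiently large $\tau$. By Eq.~(\ref{disj}), $\psi$ vanishes at these points. In the Lorentz frame where $u_*=(1,\mathbf 0)$, there is thus a $T$ such that
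\[
\psi(t,\mathbf x)=0\qquad\text{for }t>T,\ |\mathbf x|<1 .
\]

Fix $\mathbf x$ with $|\mathbf x|<1$. By Eq.~(\ref{four}), $\psi(t,\mathbf x)=\int e^{-iEt}d\mu_{\mathbf x}(E)$, where $\mu_{\mathbf x}$ is a finite $\CC^4$-valued measure supported in $|E|\geq m$. The function $\int_{-\infty}^T\psi(t,\mathbf x)e^{iEt}dt$ is holomorphic for ${\rm Im}\,E<0$, and its distributional boundary value is $2\pi\mu_{\mathbf x}$. A function holomorphic in a half-plane whose boundary value vanishes on an interval is zero (Ref.~\cite{sw}, Sec.~2-5). Here the boundary value vanishes on $(-m,m)$, so $\mu_{\mathbf x}=0$.

Integrating $e^{-|E|}$ against $\mu_{\mathbf x}$ over each half-line, we obtain
\[
\int\frac{d^3p}{p^0}\,e^{-p^0}A_\pm(p)\,e^{\pm i\mathbf p\cdot\mathbf x}=0\qquad\text{for }|\mathbf x|<1 .
\]
The factor $e^{-p^0}$ makes these integrals real analytic in $\mathbf x$, so they vanish for all $\mathbf x$. Hence $A_\pm=0$ and $\psi\equiv0$. This completes the proof of our main result.

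\medskip
\noindent{\bf Theorem 2.} \emph{Let $m>0$. Let $\psi$ and $\dual$ solve the free Dirac equation and its adjoint, with Schwartz initial data. If $\dual\gamma^\mu\psi=0$ throughout the interior of some forward light cone, then $\psi\equiv0$ or $\dual\equiv0$.}
\medskip

\subsection{Necessity of the Hypotheses and Klein-Gordon Solutions}

The construction of Section IV\,A can be reversed. Let a complex function $W$ and a spinor field $\xi$ satisfy
\begin{equation}\label{wkb}
\slashed\partial\xi=0,\qquad(\slashed\partial W)\,\xi=m\xi .
\end{equation}
Then $\psi=e^{-iW}\xi$ and $\chi=e^{iW}\xi$ solve Eq.~(\ref{dirac}). The matrix $\slashed\partial W$ reverses chirality, so $\xi$ is never a non-zero Weyl spinor. The pair is therefore in class 4.1 wherever $\xi\neq0$. Conversely, Section IV\,A used no decay. Setting $\lambda=e^{2iW}$ there shows that every smooth nowhere vanishing Dirac pair with $\bJ=0$ is locally of this form. These are WKB solutions \cite{rk} whose expansion stops at the first term.

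\emph{Bounded regions.} Take $W=p\cdot x$ and a constant $\xi\neq0$ with $\slashed p\xi=m\xi$. This plane wave pair is in class 4.1 everywhere. Now cut off its Cauchy data smoothly outside a large ball. By finite propagation speed, we obtain wave packets that are in class 4.1 on any prescribed bounded region of spacetime. Thus the cone in Theorem 2 cannot be replaced by a bounded region.

\emph{Decay of one field only.} We use a complex eikonal, as Perel and Fialkovsky did for the Klein-Gordon equation \cite{pf}. Let $z=(t-i\ell,\mathbf x)$ with $\ell>0$. The number $z^2=z_\mu z^\mu$ never lies in $[0,\infty)$, so it has a smooth square root $\rho$ with ${\rm Im}\,\rho<0$. Then ${\rm Im}(\rho+z^0)<0$ as well. Put $n=z/\rho$, so that $n_\mu=\partial_\mu\rho$ and $n^2=1$. For a constant unit spinor $\zeta$ with $\gamma^0\zeta=\zeta$, define
\begin{equation}\label{ex}
W=m\rho,\qquad\xi=\frac{(\slashed n+1)\,\zeta}{(\rho+z^0)^{3/2}} .
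\end{equation}
Clearly $\slashed n\xi=\xi$. Moreover, $\slashed\partial\slashed n=3/\rho$ and $(\slashed n+\gamma^0)(\slashed n+1)\zeta=2(1+n^0)\zeta$. Hence
\[
\slashed\partial\xi=(\rho+z^0)^{-3/2}\Big[\frac3\rho-\frac{3(1+n^0)}{\rho+z^0}\Big]\zeta=0 ,
\]
and Eq.~(\ref{wkb}) holds. The component
\begin{equation}\label{phi}
\varphi=\zeta^\dagger\psi=\frac{e^{-im\rho}}{\rho\,(\rho+z^0)^{1/2}}
\end{equation}
has no zeros, so the pair is in class 4.1 at every point of spacetime. At $t=0$ we have $e^{-iW}=\exp(-m\sqrt{\ell^2+\mathbf x^2})$, so $\psi$ is an exponentially localized wave packet, while its dual grows. Thus the decay of one field is not enough in Theorem 2.

\emph{Zero mass.} If $m=0$, any non-zero wave packet $\psi$ solves Eq.~(\ref{dirac}) together with $\chi=\psi$, and then $\bJ\equiv0$. Thus the condition $m>0$ is needed.

\emph{Klein-Gordon dynamics.} The function $\varphi$ of Eq.~(\ref{phi}) is a component of a Dirac wave packet, so it is a Klein-Gordon wave packet. Let $(\psi_0,\dual_0)$ be any constant pair from Eq.~(\ref{reps}). Then
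\begin{equation}
\psi=\varphi\,\psi_0,\qquad\dual=\varphi^*\,\dual_0
\end{equation}
are wave packets of $\mathcal L_1$. Their covariants are those of $(\psi_0,\dual_0)$ multiplied by $|\varphi|^2>0$. Each of the nine classes, including the three with $\bJ=0$, is therefore realized at every point of spacetime by a pair of wave packets of $\mathcal L_1$.

\section{Conclusions and Outlook}

Freeing the dual adds exactly three classes to Lounesto's six, and all three have $\bJ=0$. The classes 5.1 and 1.6 are incompatible with the massive Dirac equation on any open set. The class 4.1 has Dirac solutions, but none that is in this class everywhere and has both fields localized as wave packets. All three classes have such solutions for the Klein-Gordon Lagrangian. In this precise sense, $\bJ=0$ selects $\mathcal L_1$ over $\mathcal L_{3/2}$, as anticipated in Ref.~\cite{quest}.

Theorem 2 also has a consequence for the ordinary electron. Take $\dual$ to be the Dirac adjoint of a second wave packet. The transition current $\bar\psi_2\gamma^\mu\psi_1$ between two non-zero free wave packets then cannot vanish throughout a forward light cone, whatever their spins and momenta.

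Our results concern free classical fields and the covariants (\ref{bil}). They do not cover covariants built from a deformed Clifford basis \cite{beyond}, and they do not show that $\mathcal L_1$ has a unitary quantization. We do not know whether Theorem 2 extends from Schwartz data to all square integrable data, or to fields in an external electromagnetic or gravitational background.

\end{document}
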